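\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}\newcommand{\A}{\mathcal{A}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\Bi}{\mathbf{i}}\newcommand{\ep}{\varepsilon}\newcommand{\vp}{\varphi}
\newcommand{\HH}{H\!H}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\V}{\mathbb{V}}\newcommand{\Sp}{\mathsf{S}}\newcommand{\one}{\mathbf{1}}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\title{A characteristic-free decomposition theorem for Soergel bimodules}
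\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hochschild homology of a Bott--Samelson bimodule is usually studied
by splitting the bimodule with the decomposition theorem, which fails in
positive characteristic. For every Weyl group $W$ we construct $K$-theory
Soergel bimodules $\Theta_w$, $w\in W$, over an arbitrary field. Every
Bott--Samelson bimodule, and every tensor product of the $\Theta_w$, is a
direct sum of the $\Theta_w$, with multiplicities independent of the field.
Their characters form a basis of $\Z[W]$ which is a non-negative combination
of the $p$-canonical basis for every good $p$. We characterize this basis
intrinsically: it spans the cone of all Hecke operators which preserve
effectivity of characteristic cycles.
\end{abstract}
\maketitle

\section{Introduction}

Webster and Williamson \cite{WW} identified the Hochschild homology of an
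indecomposable Soergel bimodule with the equivariant intersection cohomology
of a $B\times B$-orbit closure. The bimodules which arise in link homology
are the Bott--Samelson bimodules, and the decomposition theorem connects the
two. It says that there is one finite list of bimodules, indexed by the Weyl
group, out of which every Bott--Samelson bimodule is built.

This list belongs to cohomology with characteristic zero coefficients. In
characteristic $p$ the indecomposable summands depend on $p$, and the
exceptional primes grow at least exponentially with the rank \cite{Wi}. In
$K$-theory \cite{Eb} the base ring is neither graded nor local, so the
Krull--Schmidt theorem is not available to produce a list at all. We show
that there is nevertheless a single list which works in $K$-theory over
every field. It comes from microlocal geometry on the Langlands dual flag
variety.

Let $G$ be a connected complex reductive group with connected center. Let
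$B=TU$ and $B^-=TU^-$ be opposite Borel subgroups, $W$ the Weyl group,
$\B=G/B$, and $\check G$ the dual group. Fix an arbitrary field $k$ and put
\[
R=k[X_*(T)]=K_{\check T}(pt)\otimes k.
\]
For $y\in W$, let $R_y$ be the bimodule of functions on the graph of $y$.
For a sequence $\Bi=(s,t,\dots,u)$ of simple reflections, the
{\bf Bott--Samelson bimodule} is
\[
R(\Bi)=R\otimes_{R^s}R\otimes_{R^t}\cdots\otimes_{R^u}R .
\]
This is the $K$-theoretic version of the bimodule attached in \cite{WW} to
the space $\check G_\Bi$. A {\bf $K$-theory Soergel bimodule} is a direct
summand of a finite sum of these.

Let $C^y=B^-yB/B$ be the Schubert cell of codimension $\ell(y)$. Let $e^y$ be
$(-1)^{\ell(y)}$ times the local Euler obstruction of its closure.

\begin{defi}
Define integers $N_{y,w}$ and the {\bf microlocal basis} $\{\theta_w\}$ of
$\Z[W]$ by
\[
(-1)^{\ell(y)}1_{C^y}=\sum_{w}N_{y,w}\,e^w,\qquad
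\theta_w=\sum_y N_{y,w}\,y .
\]
Write $\theta_a\theta_b=\sum_w c_{ab}^w\,\theta_w$.
\end{defi}

Thus $N_{y,w}\ge0$ is the multiplicity of the conormal variety of $C^w$ in the
characteristic cycle of a Verma module (see \cite{AMSS1}). It vanishes unless
$y\le w$, and $N_{w,w}=1$. We have $\theta_e=1$, and $\theta_s=1+s$ for $s$
simple. Our central result is the following.

\begin{thm}\label{main}
The integers $c_{ab}^w$ are non-negative. Over every field $k$ there are
$K$-theory Soergel bimodules $\Theta_w$, $w\in W$, such that:
\begin{enumerate}
\item $\Theta_e\cong R$, and $\Theta_s\cong R\otimes_{R^s}R$ for $s$ simple;
\item $\Theta_w$ is filtered by the bimodules $R_y$, and $R_y$ occurs
$N_{y,w}$ times;
\item $\Theta_a\otimes_R\Theta_b\cong\bigoplus_w\Theta_w^{\oplus c_{ab}^w}$
for all $a,b\in W$.
\end{enumerate}
In particular, if $(1+s)(1+t)\cdots(1+u)=\sum_w c_\Bi^w\theta_w$, then
\[
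R(\Bi)\cong\bigoplus_w\Theta_w^{\oplus c_\Bi^w}.
\]
\end{thm}

The positivity here is a special case of a statement about arbitrary
subvarieties. Let $X$ be a smooth variety. The group $W$ acts on constructible
functions on $X\times\B$ by the signed Hecke operators
\[
(y\cdot\vp)(x,gB)=(-1)^{\ell(y)}\int_{h\in ByB/B}\vp(x,gh)\,d\chi .
\]
Call a constructible function {\bf effective} if its characteristic cycle is
effective, with signs normalized so that the constant function $1$ is
effective.

\begin{thm}\label{cone}
An element of $\RR[W]$ preserves effectivity on $X\times\B$ for every smooth
$X$ if and only if it is a non-negative combination of the $\theta_w$.
\end{thm}

Finally we compare with ordinary Soergel bimodules. Let ${}^pb_x\in\Z[W]$ be
the $p$-canonical basis of $\check G$ \cite{JW} at $v=1$. For $p=0$ it is the
Kazhdan--Lusztig basis.

\begin{thm}\label{dom}
Suppose the characteristic $p$ of $k$ is zero or good for $G$. Then
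\[
\theta_w=\sum_{x\le w}m^p_{x,w}\;{}^pb_x,
\]
where $m^p_{x,w}\geq0$ is the multiplicity of the conormal variety of $C^w$ in
the characteristic cycle of $\mathbf{IC}(\overline{C^x},k)$.
\end{thm}

Hence the total multiplicity of the indecomposable bimodule indexed by $x$ in
an ordinary Bott--Samelson bimodule is $\sum_w m^p_{x,w}c_\Bi^w$. The first
factor does not involve the word, and the second does not involve the prime.

These results are ungraded. We do not lift the $\theta_w$ to a positive basis
of the Hecke algebra, and so we do not control the polynomial grading of link
homology. Nor do we claim that $\Theta_w$ is indecomposable over a given field.

Several ingredients come from earlier work. The positivity of a single
operator $1+s$ on conormal varieties of Schubert cells goes back to Kazhdan
and Lusztig \cite{KL} and Hotta \cite{Ho}. Bases of $\Z[S_n]$ with that
property are studied in \cite{PB}. Theorem~\ref{dom} combines the method of
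Vilonen and Williamson \cite{VW} with a theorem of Achar and Riche \cite{AR}.
Objects corepresenting Morse groups were studied by Nadler \cite{Na}. The one
for the closed cell is Taylor's big tilting sheaf \cite{Ta}, and we use
Taylor's Soergel functor. The degeneration we use is the one behind Brion's
degeneration of the diagonal \cite{Br} and the geometric Jacquet functor
\cite{ENV}. To our knowledge, Theorems~\ref{main} and~\ref{cone} are new.

Section~\ref{sec:knot} records the consequence for Hochschild homology, and
Section~\ref{sec:morse} reviews the microlocal background. We prove
Theorem~\ref{cone} in Section~\ref{sec:eff}, Theorem~\ref{main} in
Section~\ref{sec:geom}, and Theorem~\ref{dom} in Section~\ref{sec:p}.

\section{Knot homology and the coefficient field}\label{sec:knot}

Khovanov \cite{Kh} obtains triply graded link homology by applying Hochschild
homology to each term of the Rouquier complex of a braid. These terms are sums
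of Bott--Samelson bimodules, for words whose length is unbounded. The same is
true in $K$-theory, where $\HH_*(M)=\mathrm{Tor}_*^{R\otimes R}(R,M)$.
Theorem~\ref{main} reduces all the resulting chain groups to $|W|$ modules.

\begin{cor}
Over every field,
\[
\HH_*(R(\Bi))\cong\bigoplus_w\HH_*(\Theta_w)^{\oplus c_\Bi^w}.
\]
The $R$-module $\HH_j(\Theta_w)$ has rank $\binom{\dim T}{j}N_{e,w}$.
\end{cor}

\begin{proof}
The first claim is the additivity of $\HH_*$. For the second, pass to the
fraction field of $R$. There $\HH_*(R_y)$ vanishes for $y\neq e$, and the
graphs of distinct elements are disjoint. The filtration built in
Section~\ref{sec:geom} has a single step $R^{\oplus N_{e,w}}$ supported on the
diagonal, and $\HH_j(R)=\Omega^j_R$.
\end{proof}

\section{Characteristic cycles and Morse groups}\label{sec:morse}

We recall what we need from \cite{GM,KS,Sch}, and then prove the one Morse
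theoretic statement on which the decomposition rests.

Let $M$ be a smooth variety. For an irreducible closed subvariety $Z$, put
$e_Z=(-1)^{\mathrm{codim}\,Z}\Eu_Z$. These functions form a basis of the
constructible functions on $M$.

\begin{defi}
A constructible function is {\bf effective} if it is a non-negative
combination of the $e_Z$.
\end{defi}

For a constructible function $\Phi$ on $M\times\C^*$, let $\psi\Phi$ denote its
nearby cycles on $M$ as the coordinate $\ep\in\C^*$ tends to $0$. The following
facts are standard; see \cite{AMSS2} for a summary.

\begin{prop}\label{facts}\
\begin{enumerate}
\item Smooth pullback preserves effectivity, and
$e_{Z\times Z'}=e_Z\boxtimes e_{Z'}$.
\item The operation $\psi$ commutes with smooth pullback and with proper
pushforward over $\C$.
\item {\rm (Sabbah \cite{Sa}, Ginzburg \cite{Gi})} If $\Phi$ is effective, so
is $\psi\Phi$.
\end{enumerate}
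\end{prop}

Now fix a complex Whitney stratification of $M$ with connected strata. A
bounded complex of sheaves of $k$-vector spaces is {\bf weakly constructible}
if its cohomology sheaves are locally constant on the strata. Its stalks may be
infinite dimensional.

Let $p$ lie in a stratum $S$. Choose a holomorphic function $f$ near $p$, with
$f(p)=0$, such that $df_p$ is a generic conormal covector to $S$ and $f|_S$ has
a non-degenerate critical point. Let $r$ be the squared distance to $p$. Choose
a small closed ball $\mathbb B$ around $p$, a much smaller closed disc
$\mathbb D$ around $0$, and $\eta\in\partial\mathbb D$. Then:
\begin{itemize}
\item[(i)] $p$ is the only stratified critical point of $f$ in $\mathbb B$;
\item[(ii)] along $\partial\mathbb B\cap f^{-1}(\mathbb D)$, the map $(r,f)$ is
a submersion on each stratum.
\end{itemize}
Put $Q=\mathbb B\cap f^{-1}(\mathbb D)$ and $Q'=\mathbb B\cap f^{-1}(\eta)$. The
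{\bf Morse group} of a weakly constructible complex $\cF$ is
\[
\mu_S(\cF)=R\Gamma(Q,Q';\cF).
\]
Up to isomorphism, the functor $\mu_S$ does not depend on the choices. It sends
perverse objects to vector spaces in degree $0$ \cite[\S10.3]{KS}. It is
compatible with smooth pullback, shifted by the relative dimension. If $\cF$ is
perverse with finite dimensional stalks, then
\begin{equation}\label{index}
(-1)^{\dim M}\chi(\cF)=\sum_S\dim\mu_S(\cF)\,e_{\overline S}.
\end{equation}

\begin{lem}\label{TS}
For a product stratification of $M_1\times M_2$, there is a natural isomorphism
\[
\mu_{S_1\times S_2}(\cF)\cong
R\Gamma\big((Q_1,Q_1')\times(Q_2,Q_2');\cF\big).
\]
\end{lem}

\begin{proof}
Use the function $f_1+f_2$, and push $\cF|_{Q_1\times Q_2}$ forward along the
proper map $(f_1,f_2)$. By (i) and (ii), this reduces us to a bidisc stratified
by its axes, with $f_1,f_2$ the coordinates.

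A nearby fiber of $f_1+f_2$ retracts, compatibly with the strata, to a segment
joining the two axes. The set $\{f_1=\eta_1\}\cup\{f_2=\eta_2\}$ retracts to
the broken path through $(\eta_1,0)$, $(\eta_1,\eta_2)$ and $(0,\eta_2)$. With
all these values taken real and positive, radial scaling is a stratified
isotopy between the two paths.
\end{proof}

For a complex $\cG$ on $M\times\C^*$ we compute nearby cycles along the positive
real ray. That is, $\psi\cG=i^*j_*(\cG|_{\ep>0})$, where $j$ and $i$ are the
inclusions of $M\times\RR_{>0}$ and $M\times\{0\}$ into $M\times\RR_{\ge0}$. The
next statement is a functorial form of L\^e's attaching argument \cite{Le}.

\begin{prop}\label{attach}
Fix Whitney stratifications of $M$ and of $M\times\C^*$, such that $\ep$ is a
submersion on each stratum of the latter. Assume that every limit, as
$\ep\to0$, of covectors conormal to strata of the fibers is conormal to a
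stratum of $M$.

Let $(Q,Q')$ be a pair as above for a stratum of $M$. Then there are $\ep_0>0$
and a finite list of strata $S_1,\dots,S_n$ of the fiber over $\ep_0$ with the
following property. For every weakly constructible $\cG$, the complex
$R\Gamma(Q,Q';\psi\cG)$ has a finite filtration, natural in $\cG$, with
subquotients $\mu_{S_i}(\cG|_{\ep_0})$.
\end{prop}

\begin{proof}
By compactness and the assumption on limits, there is $\ep_0>0$ such that the
following hold in every fiber with $0<\ep\le\ep_0$. Condition (ii) holds on a
fixed neighborhood of $\partial\mathbb B\cap f^{-1}(\mathbb D)$. Moreover, the
stratified critical points of $f$ near $Q$ lie in a fixed compact subset of the
interior of $Q$.

Since $Q$ is compact, $H^*(Q;\psi\cG)$ is the direct limit of the groups
$H^*(Q^+\times(0,\ep_1];\cG)$. Here $\ep_1\to0$, and $Q^+$ is defined by a
slightly larger ball and disc. The map $\ep$ is a submersion on each stratum of
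$Q^+\times(0,\ep_0]$, including the boundary and corner strata. By Thom's first
isotopy lemma, the restriction maps identify all these groups with
$H^*(Q;\cG|_{\ep_0})$. The same argument applies to $Q'$, using small discs
around $\eta$. Therefore
\[
R\Gamma(Q,Q';\psi\cG)\cong R\Gamma(Q,Q';\cG|_{\ep_0}),
\]
naturally in $\cG$.

Now add a small generic linear function to $f$. The boundary conditions
persist, so the right hand side does not change. On the fiber over $\ep_0$, the
new function has finitely many critical points in $Q$. They are non-degenerate,
have generic conormal differentials, and have distinct values. Exhaust
$\mathbb D$ by topological discs containing $\eta$, each containing one more
critical value than the last. This gives the filtration. None of the choices
depends on $\cG$.
\end{proof}

\section{Effective Hecke operators}\label{sec:eff}

Write $C_y=ByB/B$. We regard functions on $X\times\B$ as right $B$-invariant
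functions on $X\times G$. The factor $X$ plays no role in the argument, and we
omit it from the notation. Put
\[
(T_y\vp)(g)=\int_{h\in C_y}\vp(gh)\,d\chi .
\]
These operators satisfy the relations of the Hecke algebra at
$q=\chi(\mathbb A^1)=1$. So $T_yT_{y'}=T_{yy'}$, and
$y\cdot\vp=(-1)^{\ell(y)}T_y\vp$ is an action of $W$.

Fix a cocharacter $\lambda$ of $T$ such that
$\lambda(\ep)u\lambda(\ep)^{-1}\to1$ as $\ep\to0$, for all $u\in U^-$. Then
$\lambda(\ep)^{-1}u\lambda(\ep)\to1$ for all $u\in U$. The key point is that one
specialization produces all the operators $\theta_w$ at once.

\begin{prop}\label{spec}
Let $\Phi(g,h,\ep)=\vp(g\lambda(\ep)h)$, a function on $G\times\B\times\C^*$.
Then
\[
\psi\Phi=\sum_y T_y\vp\boxtimes1_{C^y}=\sum_w(\theta_w\cdot\vp)\boxtimes e^w .
\]
\end{prop}

\begin{proof}
The second equality is the definition of $\theta_w$. For the first, let $U^-$
act on $G\times\B\times\C$ by
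\begin{equation}\label{action}
u\cdot(g,h,\ep)=\big(g\,\lambda(\ep)u^{-1}\lambda(\ep)^{-1},\,uh,\,\ep\big).
\end{equation}
This action preserves $\Phi$. It extends over $\ep=0$, where it moves only $h$.
Hence $\psi\Phi=\sum_y\Psi_y\boxtimes1_{C^y}$ for some functions $\Psi_y$ on
$G$. Counting $T$-fixed points gives $\chi(C_y\cap C^{y'})=\delta_{y,y'}$, so
\[
\Psi_y(g)=\int_{h\in C_y}\psi\Phi(g,h)\,d\chi .
\]

Let $\pi\colon Z\to\overline{C_y}$ be a Bott--Samelson resolution, and let
$\Phi_Z$ be the pullback of $\Phi$ to $G\times Z\times\C^*$. Since $\pi$ is
$B$-equivariant and $\mathfrak u^-+\mathfrak b=\mathfrak g$, the action map
$U^-\times Z\to\B$ is smooth. Therefore \eqref{action} defines a smooth map
\[
U^-\times G\times Z\times\C\longrightarrow G\times\B\times\C .
\]
It pulls $\Phi$ back to $1\boxtimes\Phi_Z$. Apply Proposition~\ref{facts}(2) and
restrict to $u=1$. We find that $\psi\Phi_Z$ is the pullback of $\psi\Phi$.

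Since $Z$ is projective, it follows that
\[
\int_Z\psi\Phi(g,\pi(z))\,d\chi
=\psi\int_Z\vp(g\lambda(\ep)\pi(z))\,d\chi
=\int_Z\vp(g\pi(z))\,d\chi .
\]
The last step holds because $\lambda(\ep)$ acts on $Z$, so that the middle
integral does not depend on $\ep$. Now $\pi_*1_Z$ is $1_{C_y}$ plus a
combination of the $1_{C_{y'}}$ with $y'<y$. Induction on $y$ gives
$\Psi_y=T_y\vp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Let $\vp$ be effective. The function $\Phi$ is a smooth pullback of $\vp$, so
$\Phi$ and $\psi\Phi$ are effective by Proposition~\ref{facts}. By
Proposition~\ref{spec}, the coefficient of $e_Z$ in $\theta_w\cdot\vp$ is the
coefficient of $e_Z\boxtimes e^w$ in $\psi\Phi$. So $\theta_w\cdot\vp$ is
effective.

For the converse, take $X$ to be a point and $\vp$ to be $B^-$-invariant. Then
$(T_y\vp)(1)=\vp(yB)$, and hence
\begin{equation}\label{coeff}
(\theta_w\cdot\vp)(1)=\sum_y(-1)^{\ell(y)}N_{y,w}\,\vp(yB)
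=\text{the coefficient of $e^w$ in $\vp$.}
\end{equation}
Suppose that $\xi=\sum a_w\theta_w$ preserves effectivity. Then
$a_w=(\xi\cdot e^w)(1)$ is the value of an effective function on the open cell,
so it is non-negative.
\end{proof}

A product of operators which preserve effectivity also preserves it. This
already proves that $c_{ab}^w\ge0$.

\section{The geometry of the bimodules $\Theta_w$}\label{sec:geom}

We now repeat the specialization with sheaves in place of functions.

Let $\A=G/U$. Let $\cH'$ be the bounded derived category of complexes on $\A$
which are weakly constructible for the $B$-orbits. Each orbit has fundamental
group $X_*(T)$, so local systems on it are $R$-modules. Let
$\cH\subset\cH'$ consist of the objects whose stalks are perfect over $R$. Let
$\Delta_w$ and $\nabla_w$ be the $!$- and $*$-extensions of the local system $R$
on the orbit of $w$, shifted by the dimension of the orbit. We use the
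following results.

\begin{thm}[Taylor {\cite[\S\S2--4]{Ta}}]\label{taylor}\
\begin{enumerate}
\item The category $\cH$ is monoidal under convolution $*$, with unit
$\one=\Delta_e$. It is generated by the $\Delta_w$ under shifts, cones and
summands.
\item We have $\nabla_v*\nabla_w\cong\nabla_{vw}$ when lengths add, and
$\Delta_w$ is invertible with inverse $\nabla_{w^{-1}}$.
\item For a finitely generated $R$-module $L$, the objects $L\otimes_R\Delta_w$
and $L\otimes_R\nabla_w$ are perverse.
\item There is a triangulated functor $\V$ from $\cH$ to the derived category
of $R$-bimodules, with $\V(\cK*\cK')\cong\V(\cK)\otimes^L_R\V(\cK')$ and
$\V(\nabla_w)\cong R_w$.
\item Let $s$ be simple, and consider complexes supported on
$\overline{BsB}/U$. The restriction $\Xi_s$ of the big tilting sheaf
corepresents their Morse group along $B/U$, and
$\V(\Xi_s)\cong R\otimes_{R^s}R$.
\end{enumerate}
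\end{thm}

In the dg enhancement of $\cH$, dualizable objects are closed under cones and
summands. So by (1) and (2), every object of $\cH$ is dualizable.

Let $\cO$ be defined like $\cH'$, but using the $B^-$-orbits $\A^y$, which are
the preimages of the cells $C^y$. Left translation by a lift of $w_0$
identifies $\cO$ with $\cH'$, compatibly with convolution on the right. It takes
$\A^y$ to the orbit of $w_0y$. We use this identification freely. Write $\mu_w$
for the Morse group along $\A^w$.

\begin{lem}\label{proj}
The functor $\mu_w$ on $\cO$ is corepresented by a perverse object $P_w\in\cH$.
It has a filtration with subquotients $\Delta_{w_0y}^{\oplus N_{y,w}}$, one for
each $y$.
\end{lem}

\begin{proof}
Replace $Q$ and $Q'$ by open neighborhoods $O\supset O'$ which retract onto them
compatibly with the strata. Then $\mu_w=R\Hom(k_{O\setminus O'},-)$. The
inclusion of $\cO$ into all complexes has a left adjoint, given by averaging
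over the universal cover of $B^-$ \cite{Ta}. Applying it to
$k_{O\setminus O'}$ gives $P_w$.

Let $j_y$ be the inclusion of $\A^y$, and $d=\dim\A^y$. Regard
$E=j_y^*P_w[-d]$ as a complex of $R$-modules. For any complex of $R$-modules
$L$, adjunction gives
\[
R\Hom_R(E,L)=\mu_w(j_{y*}L[d]).
\]
The right hand side is the cohomology of a finite CW pair with local
coefficients $L$, up to shift. Hence $E$ is perfect.

By Theorem~\ref{taylor}(3), the right hand side lies in degree $0$ for every
finitely generated module $L$. So $E$ is a projective module, and it is free by
\cite{Sw}. To find its rank, take $L=k$. The complexes $j_{y*}k$ and $j_{y!}k$
have the same stalk Euler characteristics, so the rank is $N_{y,w}$ by
\eqref{index}. The filtration of $P_w$ by strata is therefore as stated, and
$P_w$ is perverse.
\end{proof}

Define $m\colon G\times\A\times\C^*\to\A$ by $m(g,h,\ep)=g\lambda(\ep)h$. For
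$\cF\in\cO$, put
\[
\Sp\cF=\psi(m^*\cF)[\dim G],
\]
a complex on $G\times\A$.

\begin{lem}\label{cells}
The complex $\Sp\cF$ is weakly constructible for the strata
$B^-aB\times\A^b$. These strata and the strata $m^{-1}(\A^y)$ satisfy the
hypotheses of Proposition~\ref{attach}.
\end{lem}

\begin{proof}
Consider the following four actions on $G\times\A\times\C$:
\begin{itemize}
\item $B^-$ acts on $g$ from the left;
\item $T$ acts on $h$ from the right;
\item $U^-$ acts by \eqref{action};
\item $U$ acts by
$u\cdot(g,h,\ep)=(gu^{-1},\lambda(\ep)^{-1}u\lambda(\ep)h,\ep)$.
\end{itemize}
Each preserves $\ep$ and the strata $m^{-1}(\A^y)$. At $\ep=0$ they commute, and
their joint orbits are the strata $B^-aB\times\A^b$.

The complex $m^*\cF$ is equivariant for the universal cover of each group, since
these covers are contractible. By smooth base change, so is $\Sp\cF$. This
proves the first claim.

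The map $m$ is smooth on each fiber of $\ep$, so $\ep$ is a submersion on each
$m^{-1}(\A^y)$. A covector conormal to a stratum of a fiber annihilates the
vector fields of the four actions. These fields extend over $\ep=0$, so any limit
of such covectors annihilates them too.
\end{proof}

Write $\mu_{a,b}$ for the Morse group along $B^-aB\times\A^b$.

\begin{prop}\label{split}
For perverse $\cF\in\cO$, there is an isomorphism
\[
\mu_{a,b}(\Sp\cF)\cong\bigoplus_w\mu_w(\cF)^{\oplus c_{ab}^w},
\]
natural in $\cF$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{attach}, and recall that $m$ is smooth on each fiber. We
obtain a natural finite filtration of $\mu_{a,b}(\Sp\cF)$ in which $\mu_w(\cF)$
occurs some number $n_w$ of times. The numbers $n_w$ do not depend on $\cF$.

For perverse $\cF$, all the subquotients lie in degree $0$. So we have a
filtration by subfunctors on the category of perverse objects. Any surjection of
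functors $\nu\to\mu_w$ on this category splits. Indeed, $P_w$ is perverse, so we
may lift $\mathrm{id}\in\mu_w(P_w)$ to $\nu(P_w)$ and apply the Yoneda lemma.
Hence the filtration splits.

To compute $n_w$, let $\cF$ be the shifted pullback of a perverse sheaf
$\bar\cF$ on $\B$ with finite dimensional stalks. Put
$\vp=(-1)^{\dim\B}\chi(\bar\cF)$. By \eqref{index} and Proposition~\ref{spec},
the dimension of $\mu_{a,b}(\Sp\cF)$ is the coefficient of $e^a$ in
$\theta_b\cdot\vp$. By \eqref{coeff}, this coefficient is
\[
(\theta_a\theta_b\cdot\vp)(1)=\sum_wc_{ab}^w\dim\mu_w(\cF).
\]
As $\bar\cF$ runs over the standard sheaves, the vectors $(\dim\mu_w(\cF))_w$
are the rows of the unitriangular matrix $(N_{y,w})$. Therefore $n_w=c_{ab}^w$.
\end{proof}

It remains to express the left hand side through convolution.

\begin{prop}\label{kernel}
For each $b\in W$ there is $\cK_b\in\cH$ such that, for all $a\in W$,
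\[
\mu_{a,b}(\Sp\cF)\cong\mu_a(\cF*\cK_b),
\]
naturally in $\cF\in\cO$.
\end{prop}

\begin{proof}
Let $(Q_b,Q_b')$ be the pair defining $\mu_b$, chosen semialgebraic. The complex
$\mathrm{pr}_{G!}(\Sp\cF\otimes k_{Q_b\setminus Q_b'})$ on $G$ is weakly
constructible for the strata $B^-aB$. So it is the pullback, shifted by
$\dim U$, of an object $\Sp_b\cF\in\cO$. By Lemma~\ref{TS},
$\mu_{a,b}(\Sp\cF)\cong\mu_a(\Sp_b\cF)$. We show that $\Sp_b$ is a convolution
functor. We ignore shifts which do not depend on $\cF$, since they can be
absorbed into $\cK_b$.

Choose an Iwasawa decomposition $G=KAU$, and take the lift of $w_0$ in $K$. Let
$\kappa\colon\A\to K$ be the projection. Objects of $\cO$ and $\cH'$ are pulled
back from $K$. Since $A$ is contractible, restriction to $K$ is fully faithful.
Under it, $*$ becomes convolution $\star$ on the compact group $K$.

Let $\Gamma$ be the constant sheaf on the semialgebraic set
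\[
\{(h,c,\ep)\in\A\times K\times\RR_{>0}\;:\;c=\kappa(\lambda(\ep)h)\}.
\]
Let $\widetilde\cF$ be the pullback of $\cF$ by the map $G\times K\to\A$,
$(g,c)\mapsto gcU$. Let $\rho$ be the proper projection which forgets $c$. Over
$\ep>0$ we have
\[
m^*\cF\cong \rho_*(\widetilde\cF\otimes\Gamma).
\]

The substitution $g\mapsto gc$ turns $\widetilde\cF\otimes\Gamma$ into an
external product of a complex on $G$ with $\Gamma$. As $\Gamma$ is
$\RR$-constructible, the K\"unneth formula gives
$\psi(\widetilde\cF\otimes\Gamma)\cong\widetilde\cF\otimes\psi\Gamma$. By proper
base change,
\[
\Sp\cF\cong \rho_*(\widetilde\cF\otimes\psi\Gamma).
\]

Now integrate over $h\in Q_b\setminus Q_b'$ and restrict $g$ to $K$. We obtain
\[
\Sp_b\cF\cong\cF\star\mathcal L_b,
\]
where $\mathcal L_b$ is an $\RR$-constructible complex on $K$, with finite
dimensional stalks, which does not depend on $\cF$.

Set $\cK_b=\Sp_b\one=\one\star\mathcal L_b$, an object of $\cH'$. Each of its
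stalks is the cohomology of a compact torus, with coefficients in the tensor
product of the local system $R$ and an $\RR$-constructible complex. So its stalks
are perfect, and $\cK_b\in\cH$. Finally,
\[
\Sp_b\cF\cong(\cF\star\one)\star\mathcal L_b\cong\cF*\cK_b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cT_b\in\cH$ be the dual of $\cK_b$ for which $-*\cT_b$ is left adjoint to
$-*\cK_b$. By Proposition~\ref{kernel}, the object $P_a*\cT_b$ corepresents
$\mu_{a,b}\circ\Sp$.

Put $P=\bigoplus_wP_w^{\oplus c_{ab}^w}$. Apply Proposition~\ref{split} to the
identity of the perverse object $P$. This gives a morphism $P_a*\cT_b\to P$ which
induces an isomorphism on $\Hom(-,\cF)$ for all perverse $\cF$. For $i\ne0$, the
functor $\Hom(-,\cF[i])$ vanishes on both objects. The cone therefore has no
non-zero map to any shift of a perverse object, and so it is zero. Thus
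\begin{equation}\label{prod}
P_a*\cT_b\cong\bigoplus_wP_w^{\oplus c_{ab}^w}.
\end{equation}

Take $a=e$. Since $\theta_e=1$ and $P_e=\Delta_{w_0}$, we get
$P_b\cong\Delta_{w_0}*\cT_b$. Substitute this into \eqref{prod} and cancel the
invertible object $\Delta_{w_0}$:
\[
\cT_a*\cT_b\cong\bigoplus_w\cT_w^{\oplus c_{ab}^w}.
\]
We define $\Theta_w=\V(\cT_w)$.

By Theorem~\ref{taylor}(2), we have $\nabla_{w_0}*\Delta_{w_0y}\cong\nabla_y$. So
Lemma~\ref{proj} shows that $\cT_w\cong\nabla_{w_0}*P_w$ is filtered with
subquotients $\nabla_y^{\oplus N_{y,w}}$. Applying $\V$ proves (2). In particular
$\Theta_w$ is an honest bimodule, free on each side. Part (3) now follows from
Theorem~\ref{taylor}(4).

Clearly $\Theta_e\cong R$. For $s$ simple, the open set $\A^e\cup\A^s$ is the
product of an affine space with $\overline{BsB}/U$, compatibly with the strata.
By Theorem~\ref{taylor}(5), $P_s$ is the extension by zero of the shifted
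pullback of $\Xi_s$ to this set. That is, $P_s\cong\Delta_{w_0s}*\Xi_s$. Hence
$\cT_s\cong\nabla_s*\Xi_s$, and
\[
\Theta_s\cong R_s\otimes_R(R\otimes_{R^s}R)\cong R\otimes_{R^s}R .
\]
This proves (1).

The formula for $R(\Bi)$ follows from (1) and (3). If $\Bi$ is a reduced word for
$w$, then $c_\Bi^w=1$ by triangularity. So $\Theta_w$ is a summand of $R(\Bi)$,
and it is a $K$-theory Soergel bimodule.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{split} shows what the multiplicities count. Take a
generic Morse function for the stratum $B^-aB\times\A^b$. When $\ep$ moves away
from $0$, its critical point breaks up, and exactly $c_{ab}^w$ of the new critical
points lie on $\{(g,h):g\lambda(\ep)h\in\A^w\}$. This is why the multiplicities
cannot depend on $k$.
\end{remark}

\section{Comparison with the $p$-canonical bases}\label{sec:p}

Let $M^y$ and $L^y$ be the standard and simple perverse sheaves on $\B$, with
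coefficients in $k$, attached to the cell $C^y$. When $p$ is zero or good for
$G$, we have
\begin{equation}\label{AR}
{}^pb_x=\sum_y\,[M^y:L^x]\;y .
\end{equation}
For $p=0$ this is the Kazhdan--Lusztig multiplicity formula. For good $p$ it is a
theorem of Achar and Riche \cite{AR}, who identify these composition
multiplicities with the total stalk dimensions of parity sheaves on the flag
variety of $\check G$.

\begin{proof}[Proof of Theorem~\ref{dom}]
By \eqref{index}, the Morse group of $M^y$ along $C^w$ has dimension $N_{y,w}$
over any field. Morse groups are exact, so
\[
N_{y,w}=\sum_x[M^y:L^x]\,m^p_{x,w}.
\]
Multiply by $y$, sum over $y$, and use \eqref{AR}.
\end{proof}

In particular, $\theta_w$ is the Kazhdan--Lusztig element exactly when the conormal
variety of $C^w$ occurs in the characteristic cycle of no other characteristic zero
intersection cohomology complex. By the example of Kashiwara and Saito \cite{KSa},
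the two bases differ for $S_8$.

They also differ in type $B_2$, where everything can be written out. There is one
singular Schubert variety. We may name the simple reflections so that it is the
divisor $\overline{C^s}$. Along $\overline{C^{sts}}$ it is transversally a
two-dimensional quadric cone, whose Euler obstruction at the vertex is $0$. Its
intersection cohomology complex in characteristic zero is the shifted constant
sheaf, so $m^0_{s,sts}=1$. It follows that
\[
\theta_{sts}={}^0b_{sts}+{}^0b_s=(1+s)(1+t)(1+s),
\]
and $\theta_w={}^0b_w$ for all other $w$. Theorem~\ref{main} gives, over every
field,
\[
R(s,t,s)\cong\Theta_{sts},\qquad R(t,s,t)\cong\Theta_{tst}\oplus\Theta_t .
\]
These are also the characters of the $2$-canonical basis in type $B_2$ \cite{JW}.
So in this example the microlocal basis omits exactly the one splitting which fails
in characteristic $2$.

\end{document}
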